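\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\pend}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title[Locating global fixed points]{Locating global fixed points and finite orbits for groups acting on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act on $\R^2$ by homeomorphisms with no wandering points in a ball $B$ of radius $r$. We show that if $G$ moves the points near $\del B$ by at most $k<\sqrt3\,r$, then $G$ has a global fixed point \emph{inside} $B$. Under stronger hypotheses, Mann found one outside $B$. In particular, the global fixed points of an area-preserving group with orbits of diameter at most $k$ meet every closed ball of radius $k/\sqrt3$.

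We also treat the remaining range of constants. If the orbits meeting $\del B$ have diameter at most $k<2r$, then there is a finite orbit whose cardinality $q$ is odd and satisfies $2r\cos(\pi/2q)\le k$. All of these constants are sharp. As an application, a group of diffeomorphisms with orbits bounded in this way is virtually left orderable.
\end{abstract}

\maketitle

\section{Introduction}

By Brouwer's plane translation theorem, one bounded orbit forces an orientation-preserving homeomorphism of the plane to fix a point. For a group $G$ one asks for a \emph{global fixed point}, fixed by every element, and bounded orbits are no longer enough.

One remedy is to restrict the group. Franks, Handel and Parwani \cite{FHP} treat finitely generated abelian groups of $C^1$ diffeomorphisms, and Rib\'on \cite{Ri} treats nilpotent ones. For nilpotent groups whose generators are Lipschitz close to the identity, Firmo, Rib\'on and Velasco \cite{FRV} also locate a fixed point, in the closed convex hull of any bounded orbit.

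The other remedy, due to Mann \cite{Ma}, is to allow any group and restrict the size of the orbits. Suppose that $G$ preserves orientation, that every orbit meeting an open ball $B$ of radius $r>k/\sqrt3$ has diameter at most $k$, and that no element has a wandering point in $B$ or in a bounded component of $\R^2\setminus GB$. Mann proves that $G$ then has a global fixed point. (A point is \emph{wandering} for $g$ if it has a neighborhood $V$ with $g^nV\cap V=\emptyset$ for all $n\ge1$.) We know of no later improvement for arbitrary groups.

Mann's fixed point lies on the outer boundary of $GB$, so it is never in $B$. This leaves two questions: must $B$ itself contain a fixed point, and what survives when $r\le k/\sqrt3$? We answer both.

\begin{theorem}\label{main}
Let $G$ be any group acting on $\R^2$ by homeomorphisms, and let $B$ be an open ball of radius $r>k/\sqrt3$. Suppose that $\|gx-x\|\le k$ for all $g\in G$ and all $x\in B$ in some fixed neighborhood of $\del B$. Suppose also that $G$ is generated by elements with no wandering points in $B$. Then $G$ has a global fixed point in $B$.
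\end{theorem}

The hypotheses are weaker than Mann's. They bound displacements rather than diameters, and only on an arbitrarily thin annulus. Nothing is assumed about orientation or about the complement of $GB$. The nonwandering hypothesis holds whenever $G$ preserves a locally finite measure of full support.

\begin{corollary}\label{dense}
Suppose that all orbits of $G$ have diameter at most $k$, and that $G$ is generated by elements without wandering points. Then every closed ball of radius $k/\sqrt3$ contains a global fixed point. Hence the set of global fixed points has lower density at least $2/(\sqrt3\,k^2)$ points per unit area.
\end{corollary}

The first assertion follows by letting $r$ decrease to $k/\sqrt3$, and the second is then Kershner's bound \cite{Ke} for coverings by equal discs. Mann's proof gives the radius $(1+1/\sqrt3)k$.

For smaller balls there may be no fixed point, but there is still a finite orbit.

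\begin{theorem}\label{finite}
Let $G$ be any group acting on $\R^2$ by homeomorphisms, and let $B$ be an open ball of radius $r>k/2$. Suppose that every orbit meeting $\del B$ has diameter at most $k$, and that no element of $G$ has a wandering point in $B$. Then $G$ has a finite orbit whose cardinality $q$ is odd and satisfies
\[
2r\cos\frac{\pi}{2q}\le k .
\]
\end{theorem}

When $r>k/\sqrt3$ the inequality forces $q=1$, so this also contains Mann's theorem. The left side is the diameter of a regular $q$-gon inscribed in $\del B$. The same quantity appears in the work of Montejano and Shchepin \cite{MS} on periodic homeomorphisms of spheres.

In Section \ref{sharpness} we show that the constants $k/\sqrt3$ and $k/2$, the bound on $q$, and the density in Corollary \ref{dense} are all sharp. We do not know whether Theorem \ref{main} holds with the bound assumed on the circle $\del B$ alone, or whether displacements can replace diameters in Theorem \ref{finite}.

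The last section extends Mann's application to left-invariant orders to the same range.

\begin{corollary}\label{LO}
Let $G$ be a group of $C^1$ diffeomorphisms of $\R^2$. Suppose that the orbits meeting some circle of radius $r>k/2$ have diameter at most $k$. Then $G$ has a left orderable subgroup whose index $n$ is odd and satisfies $2r\cos(\pi/2n)\le k$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

As in \cite{Ma}, which follows Calegari \cite{Ca} in this respect, the fixed point will come from a fixed prime end. We first build an invariant disc that runs from the outer boundary of $GB$ to the set of points whose orbits stay inside the annulus. We use it to find an invariant continuum in $B$, and then a fixed prime end of the complement of that continuum.

\subsection*{Prime ends and wandering points}
We use the following facts from \cite[Chapter 2]{Po}. A simply connected domain $\Omega\subset S^2$ with more than one boundary point is compactified to a closed disc by its circle of prime ends $\pend(\Omega)$. Homeomorphisms of $S^2$ that preserve $\Omega$ act on this disc. A \emph{principal point} of a prime end $e$ is the limit of a null chain of crosscuts representing $e$. These points form a continuum $\Pi(e)\subset\del\Omega$. By Lindel\"of's theorem, $\Pi(e)$ is the limit set of the ray $\rho_e$, the image under a Riemann map of the radius ending at $e$. A path in $\Omega$ that lands at $p\in\del\Omega$ converges to a prime end $e$ with $\Pi(e)=\{p\}$.

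The next two lemmas are a classical argument of Cartwright and Littlewood \cite{CL}; see also \cite{FL,Ma}.

\begin{lemma}\label{nest}
Let $f$ be a homeomorphism of a topological plane, and let $H$ be one of the two open sides of a properly embedded line $\sigma$. Suppose that $f\sigma\cap\sigma=\emptyset$, that $fH\cap H\ne\emptyset$, and that $\ol H\cup f\ol H$ is not the whole plane. Then every point of $\sigma$ is wandering.
\end{lemma}

\begin{proof}
As the lines are disjoint, some closed side of $\sigma$ lies in an open side of $f\sigma$. The hypotheses leave only $f\ol H\subset H$ or $\ol H\subset fH$. Replacing $f$ by $f^{-1}$, assume the first. The neighborhood $V=f^{-1}H\setminus f\ol H$ of $\sigma$ is disjoint from $f^nV$ for $n\ge2$, and $f$ fixes no point of $\sigma$.
\end{proof}

\begin{lemma}\label{principal}
Suppose that $g$ preserves $\Omega$, fixes a prime end $e$, and moves a point $p\in\Pi(e)$. Then every neighborhood of $p$ contains a crosscut of $\Omega$ consisting of wandering points of $g$.
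\end{lemma}

\begin{proof}
Apply Lemma \ref{nest} in $\Omega$ to a late crosscut $\sigma$ of a null chain converging to $p$, with $H$ the side facing $e$.
\end{proof}

We also need the triple boundary lemma of Koropecki, Le Calvez and Tal, in the form given by \cite[Theorem 4]{KLT} and the remark following it.

\begin{theorem}[\cite{KLT}]\label{triple}
Let $f$ be an orientation-preserving homeomorphism of $S^2$, and let $D$ be a closed topological disc with $fD\cap D=\emptyset$. If $D$ meets three pairwise disjoint $f$-invariant open topological discs, then $\del D$ contains a wandering point of $f$.
\end{theorem}

\subsection*{An almost invariant angle}
Identify $\R^2$ with $\C$, let $B_s$ be the open ball of radius $s$ about $0$, and take $B=B_r$. By a \emph{generator} we mean an element of $G$ with no wandering points in $B$. Choose $r_0\in(k/\sqrt3,r)$ so that the displacement bound holds on the annulus $N$ below, and put
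\[
N=B\setminus \ol B_{r_0},\qquad O=GN,\qquad K=\bigcap_{g\in G}g\ol B_{r_0}.
\]
Define $\alpha<2\pi/3$ by $k=2r_0\sin(\alpha/2)$. Angles are measured at the origin. Nearest-point projection to $\ol B_{r_0}$ does not increase distances, so
\begin{equation}\label{angle}
\angle(x,y)\le\alpha\quad\text{whenever } x\in N,\ y\in Gx \text{ and } \|y\|>r_0.
\end{equation}
Since $3\alpha<2\pi$, directions that are pairwise within $\alpha$ lie in a single arc of length $\alpha$.

Call a continuous map $\Psi\colon\R^2\setminus K\to S^1$ \emph{adapted} if $\angle(\Psi(y),x)\le\alpha$ for all $y\in O$ and all $x\in Gy\cap N$. If $\Psi$ is adapted, so is $\Psi\circ g$ for each $g\in G$.

\begin{lemma}\label{Phi}
There are an adapted map $\Phi$ and a circle $\gamma\subset N$ about $0$ such that $\Phi(y)=y/\|y\|$ on and outside $\gamma$. Any two adapted maps are homotopic on $O$ through maps satisfying the same angle condition.
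\end{lemma}

\begin{proof}
Choose $g_n\in G$ and $s_n\in(r_0,r)$, with $g_1=\mathrm{id}$, so that the sets $\{y:\|g_ny\|>s_n\}$ cover $\R^2\setminus K$. Let $u_n\colon\R^2\to[0,1]$ be continuous, equal to $0$ where $\|g_ny\|\le r_0$ and to $1$ where $\|g_ny\|\ge s_n$. The sum
\[
v(y)=\sum_n\Big(u_n(y)\prod_{m<n}(1-u_m(y))\Big)\,g_ny
\]
is locally finite on $\R^2\setminus K$. Each nonzero term has $\|g_ny\|>r_0$, and all but the last have $g_ny\in N$. By \eqref{angle}, these terms and the points of $Gy\cap N$ lie in one sector of angle $\alpha$. So $v\neq0$ and $\Phi=v/\|v\|$ is adapted. Take $\gamma=\del B_{s_1}$.

Given adapted maps $\Psi_0,\Psi_1$ and $x\in Gy\cap N$, write $\Psi_j(y)=e^{it_j}x/\|x\|$ with $|t_j|\le\alpha$. Because $3\alpha<2\pi$, changing $x$ changes $t_0$ and $t_1$ by the same amount. Linear interpolation from $t_0$ to $t_1$ is therefore a well-defined homotopy.
\end{proof}

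Take arguments in $(-\pi,\pi]$, and let
\[
S=\{x\in N:|\arg x|>2\pi/3\},\qquad \eta=2\pi/3-\alpha.
\]
Every adapted map $\Psi$ satisfies
\begin{equation}\label{away}
|\arg\Psi|\ge\eta\quad\text{on }\ol{GS}\setminus K,
\end{equation}
and the homotopies above satisfy this on $\ol{GS}\cap O$. On the other hand,
\begin{equation}\label{null}
\Phi\text{ has degree zero on every cycle in }O\setminus GS.
\end{equation}
To see this, write $\Phi(y)=e^{it}x/\|x\|$ as before. For $y\notin GS$, any two choices of $x$ have arguments differing by at most $4\pi/3<2\pi-\alpha$, hence by at most $\alpha$. So $t+\arg x$ does not depend on $x$, and it is a continuous argument for $\Phi$.

Let $F$ be a clopen subset of $K$. A cycle in $\R^2\setminus K$ \emph{surrounds} $F$ if it has winding number $1$ about the points of $F$ and $0$ about the rest of $K$. Any two such cycles are homologous in $\R^2\setminus K$. Let $\mu(F)$ be the degree of $\Phi$ on them.

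\begin{lemma}\label{index}
The function $\mu$ is finitely additive and $\mu(K)=1$; in particular $K\ne\emptyset$. If $F$ is disjoint from $\ol{GS}$, then $\mu(F)=0$. The group $G$ preserves orientation and preserves $\mu$.
\end{lemma}

\begin{proof}
Additivity is clear, and $\gamma$ surrounds $K$. Next, every neighborhood $V$ of $F$ contains a cycle that surrounds $F$ and lies in $O$. Indeed, after shrinking $V$ we may choose a neighborhood $V'$ of $K\setminus F$ disjoint from $V$, with both open. Some finite intersection $K_1=\bigcap h_i\ol B_{r_0}$, $h_i\in G$, lies in $V\cup V'$. Take the boundary of a compact polygonal neighborhood of $K_1\cap V$ in $V\cap\bigcap h_iB$.

The vanishing statement now follows from \eqref{null}. Also, $\Phi\circ g$ and $\Phi$ have the same degree on cycles in $O$. Thus $\mu(gF)=\pm\mu(F)$, according as $g$ preserves or reverses orientation. Taking $F=K$ excludes the minus sign.
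\end{proof}

\subsection*{An invariant disc}
The set $GB$ is bounded, and it is connected because each $gB$ contains $K$. Let $U$ be its union with the bounded components of its complement. This is an invariant open topological disc, and each compact subset of $U$ is enclosed by a simple closed curve in $GB$.

Let $Z$ be the closure of $GS$ in $U$, and let $Z^+$ be the union of $Z$ with the components of $K$ that it meets. Both sets are invariant and closed in $U$. Let $a$ be the point of $\gamma$ on the positive real axis, and let $R$ be the half-open segment of that axis running outward from $a$ until it reaches $\del U$. Since $\Phi=1$ on $R$, \eqref{away} shows that $R$ misses $Z^+$. Let $\Omega$ be the component of $U\setminus Z^+$ containing $R$.

\begin{lemma}\label{Omega}
The set $Z$ is not compact, and $\Omega$ is invariant.
\end{lemma}

\begin{proof}
If $Z$ were compact, some simple closed curve in $GB$ would enclose $Z\cup K$. This curve lies in a finite union $Y=\bigcup h_i\ol B_s$ with $h_i\in G$ and $r_0<s<r$. The set $Y$ is connected and $\del Y\subset O$. So the outer boundary of a thin polygonal neighborhood of $Y$ lies in $O\setminus GS$ and surrounds $K$. This contradicts \eqref{null}.

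Define $\chi\colon S^1\to S^1$ by $\chi(e^{it})=e^{i\pi t/\eta}$ for $|t|\le\eta$, and $\chi=-1$ elsewhere. Let $\Psi$ be adapted and let $W$ be a component of $U\setminus Z^+$. By \eqref{away}, the map equal to $\chi\circ\Psi$ on $W$ and to $-1$ elsewhere is continuous on $U\setminus K$. Write $d(\Psi,W,c)$ for its degree on a cycle $c$. When $c\subset O$, this does not depend on $\Psi$, by Lemma \ref{Phi}.

The arc $|\arg y|<\eta$ of $\gamma$ lies in $\Omega$. Hence $d(\Phi,W,\gamma)$ is $1$ for $W=\Omega$ and $0$ otherwise. For $g\in G$, the curves $\gamma$ and $g\gamma$ are homologous in $U\setminus K$, so
\[
d(\Phi,g\Omega,\gamma)=d(\Phi,g\Omega,g\gamma)=d(\Phi\circ g,\Omega,\gamma)=1.
\]
Therefore $g\Omega=\Omega$.
\end{proof}

Suppose for the moment that $Z^+$ is connected. As it is also closed and noncompact in $U$, the domain $\Omega$ is simply connected. Use a Riemann map sending $0$ to $a$ to define the rays $\rho_e$. Call a prime end $e$ of $\Omega$ \emph{inner} if $\Pi(e)\subset U$, so that $\Pi(e)\subset Z^+$. The prime end $e_0$ defined by $R$ is not inner. Cutting the circle $\pend(\Omega)$ at $e_0$ gives a linear order on the inner prime ends.

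\begin{lemma}\label{order}
Suppose that $Z^+$ is connected.
\begin{enumerate}
\item[(i)] The order on inner prime ends is $G$-invariant.
\item[(ii)] Let $C,C'\subset Z^+$ be disjoint, connected and closed in $U$. There are no prime ends $e_1<e_2<e_3<e_4$ with $\Pi(e_1)\cup\Pi(e_3)\subset C$ and $\Pi(e_2)\cup\Pi(e_4)\subset C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $ge_0\ne e_0$, then $\rho_{e_0}\cup\rho_{ge_0}$ is a properly embedded line in $U$, and $Z^+$ lies on one side of it. So all inner prime ends lie in one of the two arcs between $e_0$ and $ge_0$. Cutting at either point gives the same order, which proves (i).

For (ii), close up initial parts of $\rho_{e_1}$ and $\rho_{e_3}$ by a path in a small connected neighborhood of $C$. Do the same for $\rho_{e_2}$, $\rho_{e_4}$ and $C'$. This gives two loops in the plane that meet only at $a$, where they cross. That is impossible.
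\end{proof}

The first half of the next proof is modelled on the degree argument for Newman's theorem \cite{Ne} that a nontrivial periodic map cannot have uniformly small orbits.

\begin{lemma}\label{connected}
The sets $Z$ and $Z^+$ are connected.
\end{lemma}

\begin{proof}
Suppose first that $G=\langle g\rangle$ for a generator $g$. The open set $S$ meets $g^nS$ for some $n\ge1$. So $Z$ has finitely many components, and $g$ permutes them cyclically. The same is then true of the components $C_1,\dots,C_m$ of $Z^+$.

The sets $K\cap C_j$ are disjoint closed unions of components of $K$. So $K$ has a partition into clopen sets $F_j\supset K\cap C_j$. By Lemma \ref{index}, $\mu(F)$ depends only on $F\cap Z$ and is invariant. The integers $\mu(F_j)$ are therefore equal, and their sum is $1$. Thus $m=1$, and Lemma \ref{order} applies.

Let $q$ be the number of components of $Z$. Following $\gamma$ from $a$ to the first point of $Z$ defines an inner prime end $e$ whose principal point lies in a component $C$ of $Z$. If $q>1$, the sequence $g^ne$ is strictly monotone. The principal points of $e,ge,g^qe,g^{q+1}e$ then lie alternately in $C$ and $gC$, contradicting Lemma \ref{order}(ii). So $Z$ is connected.

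For general $G$, apply this to the cyclic group of each generator $g$, keeping $N$ and $S$ fixed. The set $Z$ for that subgroup is contained in the one for $G$. Hence $S$ and $gS$ lie in the same component of $Z$. This component is preserved by all generators, so it contains $GS$ and equals $Z$. It follows that $Z^+$ is connected too.
\end{proof}

Let $L=K\cap Z^+$. This is a compact invariant subset of $B$ disjoint from $\Omega$.

\begin{lemma}\label{ray}
Some prime end $e$ of $\Omega$ has $\Pi(e)\subset L$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the closed disc bounded by $\gamma$, and let $M=\Delta\cap(K\cup\Phi^{-1}(1))$. This set is compact and meets $\gamma$ only at $a$. By \eqref{away}, $M\cap Z^+=L$.

We claim that the component $M_0$ of $a$ in $M$ meets $L$. Otherwise some clopen subset $M'$ of $M$ contains $a$ and misses $L$. Take a compact neighborhood $D$ of $M'$ in $\Delta$, with piecewise smooth boundary, such that $D\cap M=M'$. The cycle $\del D$ surrounds $K\cap M'$. On this cycle $\Phi$ takes the value $1$ only at $a$, near which $\del D$ agrees with $\gamma$. So $\mu(K\cap M')=1$. But $M'$ misses $\ol{GS}$, contradicting Lemma \ref{index}.

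By the boundary bumping theorem, the component $M_1$ of $a$ in $M_0\setminus L$ has a limit point in $L$. Now $M_1\subset\Omega$, so $M_1$ accumulates at some prime end $e$. Being connected, it meets all late crosscuts of every null chain for $e$. Hence $\Pi(e)\subset M\cap\del\Omega\subset L$.
\end{proof}

\subsection*{An invariant continuum}
From now on we assume, for a contradiction, that $G$ has no global fixed point in $L$. Fix $e$ as in Lemma \ref{ray}. Its orbit $P=Ge$ is a linearly ordered set.

\begin{lemma}\label{component}
Some component of $L$ is $G$-invariant.
\end{lemma}

\begin{proof}
Call a component $C$ of $L$ \emph{cofinal} if $\{\xi\in P:\Pi(\xi)\subset C\}$ is cofinal in $P$. The group permutes the cofinal components, and by Lemma \ref{order}(ii) there is at most one. We suppose that there is none, and produce a wandering point.

\emph{Cutting off $L$ by short lines.} By compactness there are finitely many generators $h_i$ and an $\epsilon>0$ with the following property. Every set of diameter less than $\epsilon$ whose closure meets $L$ lies in $B$ and is disjoint from its image under some $h_i$. Choose paths in $\Omega$ from $a$ to each $h_i^{-1}a$. Let $X$ be the component of $U\setminus L$ containing $\Omega$.

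Cover $L$ by finitely many open discs of radius $\delta<\epsilon/4$, with centers in $L$ and boundary circles in general position. Let $\Sigma_0$ be the noncompact component of their complement in $U$. This is a planar surface with $b$ boundary circles, say, and one end, which we call $*$. We take $\delta$ so small that its interior contains $R$ and the chosen paths.

Choose $v$ smooth points of $\del\Sigma_0$, at least two on each circle, cutting $\del\Sigma_0$ into arcs of diameter less than $\delta$. From each point, follow the radius of its disc until it first meets $L$. By the triangle inequality these \emph{spokes} are pairwise disjoint in $X$. Thicken them to disjoint thin strips in $X$, each tapering to the tip of its spoke, and add the strips to $\Sigma_0$. We obtain a surface $\Sigma$, closed in $X$, whose boundary consists of $v$ disjoint properly embedded lines of diameter less than $\epsilon$. Its closure meets $L$ only in the tips.

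Lift $\Omega$ to a disc $\wt\Omega$ in the universal cover $\wt X$, and lift the action so that it preserves $\wt\Omega$. Points and paths in $\Omega$ are lifted to $\wt\Omega$. Let $\wt\Sigma$ be the component of the preimage of $\Sigma$ that contains $\wt a$. Each component of $\wt X\setminus\wt\Sigma$ is a half-plane bounded by one line of $\del\wt\Sigma$.

No component of $L$ containing a tip is cofinal. So $\Pi(\xi)$ misses $\ol\Sigma$ for all $\xi$ in some nonempty final segment $P'$ of $P$. For such $\xi$, the ray $\wt\rho_\xi$ eventually stays in one of the half-planes, which we call $H(\xi)$.

\emph{The half-plane $H(\xi)$ is eventually constant.} Let $\xi_1<\dots<\xi_n$ lie in $P'$. Choose disjoint lines $\lambda_i\subset\Omega$ that start from $*$ side by side along $R$, in this order, and end along $\rho_{\xi_i}$. They are properly embedded in $X$, and we may take them transverse to $\del\Sigma$ with finitely many intersections. Minimize the number of intersections by a compactly supported isotopy of $X$. This does not move the ends of the lifts $\wt\lambda_i$. By the bigon criterion \cite[Section 1.2]{FM}, each $\wt\lambda_i$ now meets each line of $\del\wt\Sigma$ at most once. So its first intersection with $\del\wt\Sigma$ is on $\del H(\xi_i)$.

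Compactify $\Sigma$ to a sphere with $b$ holes by adding $*$ and one tip for each spoke. Cut it along the initial segments of the $\lambda_i$, from $*$ to $\del\Sigma$. Each piece $T$ has some number $\kappa(T)\ge1$ of corners at $*$, and these numbers sum to $n$. The Euler characteristics $\mathrm{eu}(T)\le1$ sum to $(2-b)+(n-1)$. Thus
\[
\sum_T\big(\kappa(T)-\mathrm{eu}(T)\big)=b-1.
\]
A disc with one corner contributes $0$, and any other piece contributes at least $\kappa(T)/2$. So all but at most $2b+v$ corners belong to discs that have one corner and contain no tip. Suppose that the corner between $\lambda_i$ and $\lambda_{i+1}$ is of this kind. Its piece is a triangle whose third side lies in a single line of $\del\Sigma$. Lifting the triangle shows that $H(\xi_i)=H(\xi_{i+1})$.

Hence $H(\xi)$ changes at most $2b+v$ times along any increasing sequence. It therefore has a constant value $H$ on a final segment of $P'$.

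\emph{A wandering point.} The line $\del H$ covers a line $\sigma\subset\del\Sigma$. We have $\sigma\subset B$, and $g\sigma\cap\sigma=\emptyset$ for some $g=h_i$. Our choice of paths gives $\wt a\notin\ol H\cup\wt g\ol H$.

Choose $\xi$ with $H(\xi)=H(g\xi)=H$. The rays $g\rho_\xi$ and $\rho_{g\xi}$ both converge to $g\xi$. So both meet all late crosscuts of a null chain for $g\xi$ converging to a principal point, and these crosscuts miss $\Sigma$. Thus $\wt g\wt\rho_\xi$ has points in $H$ arbitrarily far along it, and $\wt gH\cap H\ne\emptyset$.

By Lemma \ref{nest}, the points of $\del H$ are wandering for $\wt g$. This line meets $\wt\Omega$, on which $\wt g$ is conjugate to $g|_\Omega$. So $g$ has a wandering point in $\sigma\subset B$, a contradiction.
\end{proof}

\subsection*{The fixed point}
Let $C$ be an invariant component of $L$. By our assumption it is not a point. Let $\Lambda$ be the component of $S^2\setminus C$ containing $\Omega$; it is invariant and simply connected. We will show that $G$ fixes a prime end of $\Lambda$. Its principal points lie in $C\subset B$, so by Lemma \ref{principal} every generator fixes them. This will be the desired contradiction.

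The set $A=\Lambda\cap U$ is an open annulus. Identify the universal cover of $A\cup\pend(\Lambda)$ with $\R\times[0,\infty)$, with deck transformation $\tau(s,t)=(s+1,t)$. Now let $\wt\Omega$ denote a lift of $\Omega$ to this cover, and lift the action so that it preserves $\wt\Omega$. The lifted action commutes with $\tau$. Let $\lambda\subset\wt\Omega$ be the lift of a line that begins along $R$ and ends along $\rho_e$. Then $t\to\infty$ at its first end and $t\to0$ at its second. The disc $\wt\Omega$ lies between $\tau^{-1}\lambda$ and $\tau\lambda$.

Suppose that $s$ is bounded on the second end of $\lambda$. Then $s$ is bounded on $\lambda\cap\{t\le1\}$, and hence on $\wt\Omega\cap\{t\le1\}$. So the closure of $\wt\Omega$ meets $\R\times\{0\}$ in a nonempty compact invariant set. Its rightmost point gives a fixed prime end.

Suppose instead that $s$ is unbounded there, and pass to the triple cover, the quotient by $\tau^3$. The three lifts of $\Omega$ are disjoint invariant discs, and each accumulates on the whole boundary circle. Let $f$ be the lift of a generator $g$. If $f$ moved a boundary point, then near that point we could find a closed disc $D$, lying over $A\cap B$, that meets all three lifts and is disjoint from $fD$. Compactify the triple cover of $A$ to a sphere by adding two points. By Theorem \ref{triple}, $f$ has a wandering point in $D$.

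But $f$ has no wandering points over $B$. Indeed, let $V\subset A\cap B$ be a small open disc. Applying the nonwandering hypothesis three times gives a $g$-orbit that visits $V$ at four different times. A lifted orbit visits some lift of $V$ twice, and since $f$ commutes with $\tau$, each lift of $V$ meets one of its iterates. So every generator fixes all prime ends of $\Lambda$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{finite}}

Again take $B=B_r$. We have $gB\cap B\ne\emptyset$ for all $g$, as in \cite[Lemma 2.1]{Ma}: the map $x\mapsto(x+gx)/2$ moves points of $\del B$ by less than $r$, so it has a zero $x\in B$, and then $gx=-x\in B$. Thus $GB$ is connected, and it is bounded. Let $U$ be its union with the bounded components of its complement. Note that a connected subset of $U$ which is not relatively compact in $U$ must meet $GB$.

The main step needs no hypothesis on wandering points.

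\begin{proposition}\label{subgroup}
Suppose that every orbit meeting $\del B$ has diameter at most $k<2r$. Then $G$ has a subgroup $G_0$ of odd index $n$, with $2r\cos(\pi/2n)\le k$, that preserves orientation and fixes a prime end of $U$.
\end{proposition}

\begin{proof}
The continuum $\del U$ is disjoint from $B$. Every disc about a point of $\del U$ meets some $gB$ without being contained in it, so $\del U\subset\ol{G\,\del B}$. Hence orbits in $\del U$ have diameter at most $k$. Define $\alpha<\pi$ by $k=2r\sin(\alpha/2)$. For $x\in\del U$, the signed angle $\theta(fx,gx)$ from $fx$ to $gx$ lies in $[-\alpha,\alpha]$ and is continuous in $x$. The integer
\[
c(f,g,h)=\frac1{2\pi}\big(\theta(fx,gx)+\theta(gx,hx)+\theta(hx,fx)\big)
\]
is therefore independent of $x\in\del U$. In particular $c(fu,gu,hu)=c(f,g,h)$ for all $u\in G$.

\emph{The subgroup.} Fix $x\in\del U$, and let $A\subset S^1$ be the set of directions of the points of $Gx$. The sets $A$ and $-A$ are at distance at least $\pi-\alpha$. Going around the circle, we thus meet finitely many blocks of points of $A$ alternating with blocks of $-A$, say $n$ of each. The antipodal map shifts these $2n$ blocks by $n$ places and exchanges the two kinds, so $n$ is odd. The $2n$ gaps between blocks each have length at least $\pi-\alpha$. This gives $\alpha\ge\pi-\pi/n$, that is, $k\ge2r\cos(\pi/2n)$.

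Now $c(f,g,h)\ne0$ exactly when the direction of $-hx$ lies on the short arc between those of $fx$ and $gx$. So $fx$ and $gx$ point into the same block if and only if $c(f,g,h)=0$ for all $h$. This equivalence relation on $G$ is invariant under right multiplication. Its $n$ classes are therefore the cosets of a subgroup $G_0$, and $c$ vanishes on $G_0$.

\emph{Lifting the action.} The set $\wt U=\exp^{-1}(U)$ is the universal cover of $U\setminus\{0\}$. We attach to it the line covering $\pend(U)$, and we call the imaginary part of a point its \emph{height}. Over a neighborhood of $\del U$, each $g\in G_0$ has a unique lift $\wt g$ that changes heights by less than $\pi$. It extends to the boundary line and commutes with the deck transformations, so it preserves orientation. Since $c=0$ on $G_0$, these lifts define an action of $G_0$ on the line.

Let $R$ be the segment of the positive real axis from $0$ to the first point of $\del U$, and let $R_j$ be its lift at height $2\pi j$. Let $V_j$ be the part of $\wt U$ between $R_j$ and $R_{j+1}$. The map $\exp$ is injective on $V_j$.

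\emph{The domain $U$ does not spiral.} We claim that all heights in $V_0$ lie in $[-2\pi,4\pi]$. Suppose that $w\in V_0$ has height greater than $4\pi$. A path in $\wt U$ that starts at $w$ and stays above height $2\pi$ remains in $V_0$. Its projection misses $\ol B$, because points of $V_0$ over $\ol B$ have height at most $2\pi$.

Moving $w$ horizontally to the right within $\wt U$, we may assume that $e^w\in gB$ for some $g\in G$. Choose $s<r$ so that $e^w\in gB_s$ and $\|gy-y\|<2s$ on $\del B_s$. Moving $w$ further, we may assume that $e^w=g(se^{it_0})$. Lift the path $t\mapsto g(se^{it})$, $t\ge t_0$, starting at $w$, and let $\ell(t)$ be its height. As long as $\ell>2\pi$, the point $g(se^{it})$ is outside $\ol B$, so it cannot point in the direction opposite to $se^{it}$. Thus $\ell(t)-t$ avoids $\pi+2\pi\Z$, and
\[
\ell(t)>\ell(t_0)-2\pi+(t-t_0).
\]
It follows that the lift stays above height $2\pi$ forever, and that $\ell(t)\to\infty$. Its projection is periodic, so this contradicts injectivity of $\exp$ on $V_0$. The lower bound is proved in the same way, with $t\le t_0$.

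For $g\in G_0$, the lift $\wt g$ carries the outer end of $R_0$ to a path with heights in $(-\pi,\pi)$. By the claim, this path lies between $R_{-2}$ and $R_2$. So the endpoint of $R_0$ on the boundary line has a bounded $G_0$-orbit. The supremum of that orbit is fixed, and projects to a fixed prime end.
\end{proof}

To finish the proof of Theorem \ref{finite}, let $p$ be a principal point of this prime end. If some $g\in G_0$ moved $p$, Lemma \ref{principal} would give a crosscut of $U$ made of wandering points of $g$. The crosscut contains a point $hx$ with $h\in G$ and $x\in B$. Then $x$ is wandering for $h^{-1}gh$, contrary to hypothesis. So $G_0$ fixes $p$, and the cardinality $q$ of $Gp$ divides $n$. Thus $q$ is odd and $2r\cos(\pi/2q)\le2r\cos(\pi/2n)\le k$. \qed

\section{Sharpness of the hypotheses}\label{sharpness}

Mann shows in \cite[Example 3.2]{Ma} that some hypothesis on wandering points is needed to obtain a fixed point. The examples here concern the constants. They preserve area and have bounded orbits, so they have no wandering points. The first is \cite[Example 3.1]{Ma} with a general angle of rotation.

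\begin{example}
Let $G$ be generated by a rotation $f$ about $0$ and an area-preserving diffeomorphism that is supported in $B_{r/2}$ and moves $0$. Every orbit contains a point other than $0$, and so contains a free orbit of $\langle f\rangle$.

If $f$ has odd order $q\ge3$, the orbits in $\ol B_r$ have diameter at most $2r\cos(\pi/2q)$, and no orbit has fewer than $q$ points. So each threshold in Theorem \ref{finite} is attained. The case $q=3$ shows that Theorem \ref{main} fails for $r=k/\sqrt3$. If $f$ has infinite order, the orbits in $\ol B_r$ have diameter at most $2r$ and there is no finite orbit. So Theorem \ref{finite} fails for $r=k/2$.
\end{example}

The second example shows that the radius $k/\sqrt3$ cannot be lowered even when \emph{all} orbits have diameter at most $k$, so that fixed points are plentiful.

\begin{example}
Let $\ell_1,\ell_2,\ell_3$ be linear forms with sum zero whose integer level sets tile the plane by equilateral triangles of side $k$. The Hamiltonian flow of
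\[
\sin(\pi\ell_1)\sin(\pi\ell_2)\sin(\pi\ell_3)
\]
preserves each triangle and moves every point of each open edge. Let $G$ be generated by this flow and by the area-preserving diffeomorphisms compactly supported in the open triangles. The orbits of $G$ are the vertices, the open edges and the open triangles, so they have diameter at most $k$.

The open disc circumscribed about a triangle has radius $k/\sqrt3$ and contains no vertex. The vertices have density $2/(\sqrt3\,k^2)$. So both bounds in Corollary \ref{dense} are sharp. The example also shows that for $k/2<r\le k/\sqrt3$, the finite orbit of Theorem \ref{finite} cannot be required to meet $B$.
\end{example}

\section{Diffeomorphisms and virtual left orderability}

A group is \emph{left orderable} if it has a total order invariant under left multiplication. Groups of increasing homeomorphisms of $\R$ have this property. By the Burns--Hale theorem \cite{BH}, a group is left orderable if each of its nontrivial finitely generated subgroups has a nontrivial left orderable quotient. By Thurston stability \cite{Th}, a nontrivial finitely generated group of $C^1$ diffeomorphisms of $\R^2$ that fixes a point, with trivial derivative there, maps onto $\Z$.

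\begin{proof}[Proof of Corollary \ref{LO}]
Take $G_0$ from Proposition \ref{subgroup}. The rest of the argument is Mann's \cite[Section 4]{Ma}. Let $\Gamma\subset G_0$ be nontrivial and finitely generated. Removing the fixed prime end from $\pend(U)$ leaves a line. If $\Gamma$ acts nontrivially on this line, it has the required quotient.

Otherwise $\Gamma$ fixes every accessible point of $\del U$, and hence all of $\del U$. A point $p\in\del U$ is then a limit of other fixed points, so the derivatives at $p$ fix a common nonzero vector. They therefore lie in a copy of the group of increasing affine maps of $\R$, which is left orderable. Either they give a nontrivial quotient of $\Gamma$, or Thurston stability does. By Burns--Hale, $G_0$ is left orderable.
\end{proof}

The bound on the index is attained by the cyclic rotation groups of odd order. For $r=k/2$ the conclusion fails, since the group of all finite-order rotations about $0$ has no torsion-free subgroup of finite index.

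\end{document}
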